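# Unconditional Effects of Compensated Price Changes and the Integrability of Heterogeneous Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which distributions of demand can come from utility maximizers with unrestricted preference heterogeneity. With two goods, the known answer is that every quantile of demand must satisfy the Slutsky inequality. With three or more goods, the complete list of Slutsky-type restrictions has been unknown, and the testability of Slutsky symmetry is disputed. We derive one restriction for each convex function of demand and show that these are strictly stronger than the known quantile restrictions. They are also locally complete. A smooth family of demand densities satisfies them at a budget if and only if, after an arbitrarily small contamination by a fixed rational population, utility maximizers generate it exactly near that budget. Symmetry alone restricts nothing: every smooth positive family on a common support is generated by consumers with symmetric Slutsky matrices. Finally, local rationalizability does not imply rationalizability, so no differential characterization exists beyond two goods.

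## 1 Introduction

A smooth demand function comes from utility maximization when its Slutsky matrix is symmetric and negative semidefinite (Hurwicz and Uzawa, 1971). Cross-sectional data, however, reveal only the distribution of demand at each budget. One literature characterizes the admissible distributions by revealed preference inequalities (McFadden and Richter, 1991; McFadden, 2005; Kitamura and Stoye, 2018). Another looks for the counterpart of the Slutsky conditions (Lewbel, 2001; Hoderlein, 2011; Maes and Malhotra, 2024). This paper belongs to the second.

Let $q\in\mathbb R^d$ be the demand for $d$ goods other than a numeraire, at prices $p$ and income $y$. Let $Q_\tau$ be the $\tau$-quantile of $b'q$ given $(p,y)$. Dette, Hoderlein and Neumeyer (2016) show that rationality implies
$$b'\partial_pQ_\tau+Q_\tau\,\partial_yQ_\tau\le 0\qquad\text{for all }b\text{ and }\tau. \tag{1}$$
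For $d=1$, Hausman and Newey (2016) show under regularity conditions that (1) is also sufficient. To our knowledge, the corresponding integrability problem for $d\ge2$ has remained open. Even the role of symmetry is unsettled. Kono (2025) proves that symmetry of the *average* Slutsky matrix is untestable, while Gunsilius and Sithole (2025) propose quantile restrictions as a test of individual symmetry.

Our starting point is an idea of Martínez-Iriarte, Montes-Rojas and Sun (2022), hereafter MMS. They model a policy as a smooth change $X\mapsto\mathcal G(X;\delta)$ in the *values* of covariates. If the policy has velocity $\kappa=\partial_\delta\mathcal G|_{\delta=0}$, the density of $X$ responds by
$$\partial_\delta f_{X_\delta}\big|_{\delta=0}=-\operatorname{div}(\kappa f_X). \tag{2}$$
This is their Theorem 1(i), extended in their supplement to simultaneous shifts. They also note, for a normal covariate, that a location shift acts through a first derivative and a scale shift through a second derivative.

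We treat a change of budget as such an intervention on demand, and we read (2) backwards. Given the observed change in the density, we look for individual velocities that rational consumers could have. Location shifts match the data to any finite order. Small changes in dispersion then remove the remaining error exactly.

The paper makes four contributions. First, we derive a Slutsky inequality for every convex function of demand. The known restrictions (1) are those for functions of one linear index, and they are strictly weaker when $d\ge2$.

Second, we prove a converse. Up to an arbitrarily small contamination, the convex inequalities at one budget imply exact rationalizability near that budget. So no further local restrictions of any order survive passage to limits.

Third, we show that individual Slutsky symmetry alone is untestable.

Fourth, we construct a smooth family that is rationalizable near every budget but is not rationalizable. The theorem of Hausman and Newey therefore has no counterpart for $d\ge2$.

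Two examples show why the second and third results are not automatic.

**Example 1. No heterogeneity.** If the distribution of demand is degenerate, the Slutsky matrix is observed and symmetry is testable.

**Example 2. No income effects.** Let $d=2$ and $q=-\nabla v(p)$, where $v$ is random, smooth and convex with bounded derivatives. Then mean demand must be a gradient. There is also a restriction of second order:
$$\partial_{p_1}^2E[q_2^2]+\partial_{p_2}^2E[q_1^2]-2\partial_{p_1}\partial_{p_2}E[q_1q_2]=-2E[\det\nabla^2v]\le0.$$
Both restrictions disappear once income effects are allowed.

Section 2 sets up the model and gives the first three results. Section 3 compares local and global rationalizability and relates the arguments to earlier work. Section 4 concludes, and the Appendix contains the proofs.

On notation: "smooth" means $C^\infty$, and $\|\cdot\|_j$ is the largest supremum norm of a derivative of order at most $j$. For a matrix field $A$, we write $\operatorname{div}^2A=\sum_{i,j}\partial_i\partial_jA_{ij}$. Divergences are never taken in prices or income. We put $D=d+1$.

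## 2 Unconditional effects of compensated price changes

### 2.1 Introducing the demand model

A budget is a point $z=(p,y)$ in a set $Z\subset\mathbb R^D_{++}$. A *consumer* on an open set $N\subset Z$ is a function $q:N\to\mathbb R^d_+$ with $p'q(z)\le y$. The chosen bundle is $x(z)=(q(z),\,y-p'q(z))$. The consumer is *rational* if there is a nondecreasing utility function for which $x(z)$ is the unique best affordable bundle at every $z\in N$.

A $C^1$ consumer has Slutsky matrix
$$S=\partial_pq+(\partial_yq)\,q'.$$
*Negativity* means that $b'Sb\le0$ for all $b$, and *symmetry* means that $S=S'$.

A *population* is a jointly measurable random consumer $q(\cdot,U)$, where the law of $U$ does not depend on $z$. It *generates* $f$ on $N$ if $q(z,U)$ has density $f(\cdot|z)$ for every $z\in N$. We call $f$ *rationalizable on $N$* if a population of rational consumers generates it there.

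**Assumption 1.** (i) The sets $Z$ and $\Omega\subset\mathbb R^d_{++}$ are bounded, open and convex, and $p'q<y$ for all $q\in\Omega$ and $z\in Z$.

(ii) The density $f(q|z)$ is smooth in $(q,z)$ for $z$ in a neighborhood of $\bar Z$. It vanishes for $q$ outside a compact convex set $K\subset\Omega$.

**Remark 1.** For local questions $Z$ can be taken small, and $K$ can then be any compact convex subset of the interior of the budget set. As in MMS, the density vanishes at the edge of its support. The dimension of $U$ is unrestricted.

### 2.2 Restrictions implied by rationality

For a convex function $\varphi:\mathbb R^d\to\mathbb R$, define
$$\mathcal C_f(\varphi;z)=\sum_{j=1}^d\partial_{p_j}E[\partial_j\varphi(q)\mid z]+\partial_yE[q'\nabla\varphi(q)-\varphi(q)\mid z].$$
This is a sum of unconditional effects of price and income changes, and it depends only on $f$. We say that the *convex Slutsky inequalities* hold at $z$ if
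$$\mathcal C_f(\varphi;z)\le0\qquad\text{for every convex }\varphi. \tag{3}$$

**Theorem 1.** *Let Assumption 1 hold.*

*(i) Suppose that $f$ is generated on $N$ by rational consumers, or by $C^1$ consumers who satisfy negativity. Then (3) holds at every $z\in N$.*

*(ii) The inequalities (3) for functions of the form $\varphi(q)=\zeta(b'q)$ are equivalent to*
$$(b'\partial_p+k\,\partial_y)\Pr(b'q>k\mid z)\le0\qquad\text{for all }b,k. \tag{4}$$

*(iii) If $d\ge2$, there is an $f$ that satisfies (4) at every $z\in Z$ and violates (3) at every $z\in Z$.*

**Remark 2.** Setting $k=Q_\tau$ in (4) and dividing by the density of $b'q$ gives (1). Taking powers of $b'q$ gives moment inequalities of the kind used by Hoderlein (2011) and Maes and Malhotra (2024). Part (iii) shows that restrictions based on one index at a time can miss a failure of rationality.

### 2.3 Results on local integrability

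Appendix A.2 constructs a *reference family* $g$ that depends only on $K$, $\Omega$ and $Z$. It is smooth, has compact support in $\Omega$, and is rationalizable on $Z$. Put
$$f_\varepsilon=(1-\varepsilon)f+\varepsilon g.$$

**Theorem 2.** *Let Assumption 1 hold and let $z_0\in Z$. The following are equivalent.*

*(a) The convex Slutsky inequalities hold at $z_0$.*

*(b) For every $\varepsilon\in(0,1)$, the family $f_\varepsilon$ is rationalizable on a neighborhood of $z_0$.*

*In (b), the consumers can be taken to have smooth demands and quasiconcave utilities.*

Since $f_\varepsilon\to f$ with all derivatives, the next statement follows at once.

**Corollary 1.** *Consider a restriction on smooth families that is closed under $C^\infty$ convergence and holds whenever the family is rationalizable near $z_0$. Then it holds for every $f$ that satisfies Assumption 1 and (3) at $z_0$. In particular, it holds whenever $f$ is generated near $z_0$ by $C^1$ consumers who satisfy negativity alone.*

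**Remark 3.** The match in (b) is exact at every budget in the neighborhood. The neighborhood may shrink with $\varepsilon$, and we do not claim that one can take $\varepsilon=0$. Thus Theorem 2 identifies the closure of the set of locally rationalizable families.

**Remark 4.** The contrast with Example 2 has a simple source. By Roy's identity, demand reveals the direction of the gradient of indirect utility but not its length. The unobserved length absorbs every obstruction of higher order (Lemma 2).

### 2.4 Results for Slutsky symmetry

Without negativity, no localization is needed. For positive densities, no contamination is needed either.

**Theorem 3.** *(i) Under Assumption 1, for every $\varepsilon\in(0,1)$, the family $f_\varepsilon$ is generated on all of $Z$ by smooth consumers who satisfy symmetry.*

*(ii) Let Assumption 1(i) hold. Let $f(\cdot|z)$ be a density on $\Omega$, with $f$ smooth and positive on $\Omega$ times a neighborhood of $\bar Z$. Then $f$ itself is generated on $Z$ by smooth consumers who satisfy symmetry.*

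Suppose that we observe $n$ independent pairs $(z_i,q_i)$, with $z_i$ drawn from any law on $Z$. The laws of the sample under $f$ and $f_\varepsilon$ differ by at most $n\varepsilon$ in total variation. Letting $\varepsilon\to0$ gives the following.

**Corollary 2.** *A test that has level $\alpha$ over all populations of smooth symmetric consumers rejects with probability at most $\alpha$ under every $f$ satisfying Assumption 1.*

## 3 Local rationalizability vs. global rationalizability

For a single consumer, and for heterogeneous consumers with $d=1$, rationality can be checked one budget at a time. This fails in general.

**Theorem 4.** *Let $d\ge2$ and let Assumption 1(i) hold. There is a smooth family, with compact support in $\Omega$, that is rationalizable on a neighborhood of every point of $Z$ but is not rationalizable on $Z$.*

Hence no condition on the derivatives of $f$, of whatever order, characterizes rationalizability when imposed budget by budget. The family in Theorem 4 is generated by a population that satisfies negativity. By Theorem 3, it is also generated by a population that satisfies symmetry. The two requirements conflict only when imposed together across distinct budgets, where the revealed preference inequalities of McFadden and Richter apply.

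The closest earlier result to Theorem 3 is that of Kono (2025). He shows that the identified set of the average Slutsky matrix contains a symmetric matrix. That leaves open whether other features of the data can reject individual symmetry, and Theorem 3 shows that they cannot. It follows that any power of restrictions such as those of Gunsilius and Sithole (2025) must come from assumptions not imposed here. Theorem 2 is in the spirit of the local theorem of Chiappori and Ekeland (1999) for analytic market demand, but it matches a whole distribution and needs only smoothness.

Several tools in the proofs are borrowed.

- Solving (2) for the velocity goes back to Moser (1965).
- The duality step in Theorem 2 is an infinitesimal version of the argument of Strassen (1965).
- Theorem 1(iii) parallels the gap between the convex order and its one-dimensional projections (Elton and Hill, 1992).
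- Correcting errors at successively finer scales follows Nash (1954).
- The oscillations in Theorem 3 are the standard laminates behind gradient Young measures (Kinderlehrer and Pedregal, 1991).

## 4 Conclusion

Up to closure, the local empirical content of utility maximization with unrestricted heterogeneity is given by the convex Slutsky inequalities. They follow from negativity alone, and with three or more goods they are stronger than the quantile restrictions. Symmetry is untestable by itself and adds to negativity only through comparisons of distinct budgets. We have not treated corner solutions, or the construction of statistical tests of (3).

## Appendix

### A.1 Proof of Theorem 1

Integration by parts gives
$$\mathcal C_f(\varphi;z)=\int\varphi\,\sigma\,dq,\qquad \sigma:=-\partial_yf-\sum_j\partial_{q_j}\big(\partial_{p_j}f+q_j\partial_yf\big). \tag{A.1}$$
Since $\sigma$ is supported in $K$, it suffices to check (3) on a class of convex functions that is dense for uniform convergence on $K$.

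**Part (i).** First let the consumers be rational. Take $\varphi=\max_i(b_i'q-k_i)$, a maximum of finitely many distinct affine functions. Let $B_i$ be the set where the $i$th function is the only maximizer. For small $\delta>0$, put $z_i=z+\delta(b_i,k_i)$.

If $q(z_i)\in B_i$, then $x(z_i)$ costs strictly less than income at every other budget $z_j$. This cannot happen for two indices, since each of the two bundles would be strictly better than the other. Hence
$$\sum_i\Pr\big(q\in B_i\mid z+\delta(b_i,k_i)\big)\le1,$$
with equality at $\delta=0$. The derivative at $\delta=0$ is therefore nonpositive. It equals $\mathcal C_f(\varphi;z)$, because $\nabla\varphi=b_i$ and $q'\nabla\varphi-\varphi=k_i$ on $B_i$.

Next let the consumers be $C^1$ and satisfy negativity. For smooth convex $\varphi$, each consumer satisfies
$$\sum_j\partial_{p_j}[\partial_j\varphi(q)]+\partial_y[q'\nabla\varphi(q)-\varphi(q)]=\operatorname{tr}(\nabla^2\varphi(q)\,S)\le0.$$
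Multiply by a nonnegative test function of $z$ and integrate by parts. The integrands are now bounded, so we may take expectations. This gives (3) in the sense of distributions, and hence pointwise by continuity.

**Part (ii).** The choice $\varphi=(b'q-k)_+$ gives (4). On a bounded interval, every convex $\zeta$ is an affine function plus a nonnegative mixture of the functions $(\cdot-k)_+$. Finally, $\mathcal C_f$ vanishes on affine functions.

**Part (iii).** Put $u=(q-q^*)/r$, with $q^*$ and $r$ chosen so that the ball $|u|\le4$ lies in the interior of $K$. Let $\beta_1,\beta_2\ge0$ be nonzero smooth functions supported in $(1,2)$ and $(3,4)$.

Since $d\ge2$, the integral of $\beta_2(|u|)$ over hyperplanes that meet $\{|u|\le2\}$ is bounded away from zero. The integral of $\beta_1(|u|)$ over hyperplanes is bounded. So for large $C$, the function $\beta=C\beta_2-\beta_1$ has $\int\beta(|u|)\ge0$ over every hyperplane.

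Let $f_0$ be a smooth density supported in $K$ and positive on the ball. Define
$$A=\theta\,\beta(|u|)\,uu',\qquad f(q|z)=f_0(q)+\sum_{i,j}p_j\,\partial_iA_{ij}(q).$$
For small $\theta>0$ this satisfies Assumption 1, and $\mathcal C_f(\varphi;z)=-\int\operatorname{tr}(A\nabla^2\varphi)\,dq$ for smooth $\varphi$.

If $\varphi=\zeta(b'q)$, the integrand is $\theta\zeta''(b'q)(b'u)^2\beta(|u|)$. Integrating first over the level sets of $b'q$ gives $\mathcal C_f\le0$, so (4) holds.

Now take $\varphi=\zeta(|u|)$, where $\zeta''=\beta_1$ and $\zeta=0$ near zero. This function is convex, and
$$\mathcal C_f(\varphi;z)=\theta r^{-2}\int|u|^2\beta_1(|u|)^2\,dq>0.\qquad\square$$

### A.2 Preliminary lemmas and the reference family

For $\xi=(\xi_p,\xi_y)\in\mathbb R^D$ with $\xi_y>0$, let $R(\xi)=-\xi_p/\xi_y$. The set $\Gamma=R^{-1}(\Omega)$ is an open convex cone. A density $G$ with compact support in $\Gamma$ is mapped by $R$ to the density
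$$R_\#G(q)=\int_0^\infty\lambda^dG\big(\lambda(-q,1)\big)\,d\lambda .$$
For $K'\subset\Omega$, put $\hat K'=\{\lambda(-q,1):q\in K',\ 1\le\lambda\le2\}$.

A *type* is a smooth function $V(z)$ with $\nabla V\in\Gamma$. Its demand is given by Roy's identity, $q=R(\nabla V)$. Let $W=(I,q)'$, a $D\times d$ matrix, and let $e$ be the last unit vector of $\mathbb R^D$. Differentiation gives
$$S=-W'(\nabla^2V)W/V_y,\qquad \partial_yq=-W'(\nabla^2V)e/V_y. \tag{A.2}$$
In particular, every type satisfies symmetry.

**Lemma 1.** *A type that is convex on an open convex set $N\subset Z$ is rational on $N$, with a quasiconcave utility.*

*Proof.* Let $\mathcal U(x)$ be the infimum of $\tanh V(z)$ over the $z\in N$ at which $x$ is affordable, with $\inf\emptyset=1$. This function is nondecreasing. It is quasiconcave because the sets $\{\mathcal U\ge c\}$ are intersections of half-spaces.

If $x(z)$ is affordable at $\tilde z$, then $\nabla V(z)'(\tilde z-z)\ge0$, and convexity gives $V(\tilde z)\ge V(z)$. Thus $\mathcal U(x(z))=\tanh V(z)$.

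Let $x=(q,x_0)\ne x(z)$ be affordable at $z$. If $x$ costs less than $y$, lower $y$ slightly. Otherwise $v=q(z)-q\ne0$, and we move $z$ slightly in the direction $(v,q'v)$. In both cases $x$ remains affordable and $V$ falls. Hence $\mathcal U(x)<\mathcal U(x(z))$. $\square$

The next lemma uses Bogovskiĭ's operator (Costabel and McIntosh, 2010). For a compact convex set $K'$ with nonempty interior, it assigns to each smooth $h$ supported in $K'$ with $\int h=0$ a smooth vector field $J$ supported in $K'$ with $h=-\operatorname{div}J$. The assignment is linear and continuous in the $C^\infty$ topology.

**Lemma 2.** *Let $K'\subset\Omega$ and $h$ be as above, and let $m\ge1$. There are smooth functions $H_\alpha$, $|\alpha|=m$, supported in $\hat K'$ and depending linearly and continuously on $h$, such that*
$$h=R_\#\sum_{|\alpha|=m}\partial^\alpha H_\alpha .$$

*Proof.* Let $\varphi$ be a test function and put $\Phi=\varphi\circ R$. Let $\beta$ be a smooth density on $[1,2]$ with compact support in $(1,2)$. In the coordinates $\xi=\lambda(-q,1)$, we have $d\xi=\lambda^d\,dq\,d\lambda$ and $\partial_i\Phi=-\partial_i\varphi/\lambda$ for $i\le d$. Hence
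$$\int h\varphi\,dq=\int J'\nabla\varphi\,dq=-\sum_{i\le d}\int\lambda^{1-d}\beta(\lambda)J_i(q)\,\partial_i\Phi\,d\xi .$$
The function $\partial^\alpha\Phi$ is homogeneous of degree $-|\alpha|$. So Euler's identity gives
$$\partial^\alpha\Phi=-|\alpha|^{-1}\sum_j\xi_j\,\partial_j\partial^\alpha\Phi\qquad(|\alpha|\ge1).$$
Apply this $m-1$ times and then integrate by parts. $\square$

If $h$ depends smoothly on $z$, so do the $H_\alpha$. Each $C^j$ norm of $H_\alpha$ in $(\xi,z)$ is then bounded by a constant times some $C^{j'}$ norm of $h$.

**The reference family.** Fix compact convex sets $K_1,K_2\subset\Omega$ with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$. Let $Z_j$ be the closed $j$-neighborhood of $Z$. Choose two smooth probability densities:

- $\rho_1$ on $\mathbb R^d$, positive on $K$ and supported in $\operatorname{int}K_1$;
- $\rho$ on $\mathbb R^D$, positive on $\hat K_2$ and with compact support in $\Gamma$.

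Let $\nu,\lambda_0\in(0,1/4)$ be small, and put $\lambda_k=2^{-k}\lambda_0$. Choose smooth functions $\psi_\ell$ supported in the unit ball of $\mathbb R^D$, with $\nabla^2\psi_\ell$ of operator norm at most $\nu$, such that the matrices
$$\Sigma_\ell=\int\nabla\psi_\ell\nabla\psi_\ell'\,du$$
form a basis of the symmetric matrices. This is possible because composing a radial bump with linear maps yields a positive multiple of any positive definite matrix.

We use three groups of convex types.

1. $V=y-a'p+\nu|p|^2/2$, with $a\sim\rho_1$.
2. $V=a'z+\nu|z|^2/2$, with $a\sim\rho$.
3. $V=a'z+\nu|z|^2/2+\theta\lambda_k^2\psi_\ell((z-c)/\lambda_k)$, with independent parameters. Here $a\sim\rho$, the center $c$ is uniform on $Z_3$, the sign $\theta$ is uniform on $\{-1,0,1\}$, the index $\ell$ is uniform, and $k\ge0$ has probability $2^{-k-1}$.

Their demand densities are $g_1=\rho_1(q+\nu p)$, $g_2$ and $g_3$. We set $g=(g_1+g_2+g_3)/3$.

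Take $\nu$ and $\lambda_0$ so small that the following hold for $z\in Z_2$:

- all gradients lie in a compact subset of $\Gamma$;
- $g_1(\cdot|z)$ is positive on $K$ and supported in $K_1$;
- $\rho$ is bounded away from zero on the set $\mathcal A$ of points within distance $\nu\sup_{Z_2}|z|+4\lambda_0$ of $\hat K_2$.

For $z\in Z_2$, the law of the gradient of the bump in group 3 does not depend on $z$. So $\nabla V(z)-\nu z$ has a fixed smooth density, and $g$ is smooth. By Lemma 1, $g$ is rationalizable on $Z$.

**Lemma 3.** *There are an integer $M\ge2$ and a number $\eta_0>0$ with the following property. Let $h(q,z)$ be smooth and supported in $K_2\times Z_1$, with $\int h\,dq=0$ for every $z$ and $\|h\|_M\le\eta_0$. Then $g_3+h$ is generated on $Z$ by a reweighting of group 3.*

*Proof.* Lemma 2 with $m=2$ gives a symmetric matrix field $\tilde H(\xi,z)$ with $h=R_\#\operatorname{div}^2\tilde H$. Put $H_0(a,z)=\tilde H(a+\nu z,z)$. Write any symmetric matrix field as $H=\sum_\ell H^\ell\Sigma_\ell$, and define
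$$T_\lambda H(a,z)=\sum_\ell\int\!\!\int_{-1}^1(1-|s|)\,\nabla\psi_\ell(u)\nabla\psi_\ell(u)'\,H^\ell\big(a-s\lambda\nabla\psi_\ell(u),\,z-\lambda u\big)\,ds\,du .$$
This operator fixes constant fields, commutes with derivatives, and enlarges supports by at most $2\lambda$. So there is a constant $C\ge1$, independent of $j$ and $\lambda$, such that
$$\|(I-T_\lambda)H\|_j\le C\|H\|_j,\qquad \|(I-T_\lambda)H\|_j\le C\lambda\|H\|_{j+1}. \tag{A.3}$$

Define $H_{k+1}=(I-T_{\lambda_k})H_k$, and fix $M_0$ with $2^{M_0}\ge2^{D+3}C$. For $k\ge M_0$, use the second bound in (A.3) for the last $M_0$ steps and the first bound for the others. This gives
$$\|H_k\|_0\le C^k\lambda_{k-M_0}^{M_0}\|H_0\|_{M_0}.$$
Consequently $H_0=\sum_kT_{\lambda_k}H_k$, with uniform convergence. Moreover, the functions $w_{k\ell}=\lambda_k^{-D-2}H_k^\ell$ are supported in $\mathcal A\times Z_2$ and satisfy
$$|w_{k\ell}|\le C'2^{-k}\|H_0\|_{M_0}\le C''2^{-k}\|h\|_M\qquad\text{for all }k,$$
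for a suitable $M$.

In each cell $(k,\ell,\theta)$ of group 3, the joint density of $(a,c)$ is at least a fixed multiple of $2^{-k}$ on $\mathcal A\times Z_2$. Add $w_{k\ell}(a,c)$ to this density when $\theta=\pm1$, and subtract $2w_{k\ell}(a,c)$ when $\theta=0$. If $\eta_0$ is small, the result is again a probability distribution.

The density of $\nabla V(z)-\nu z$ at the point $a$ changes by
$$\sum_{k,\ell}\int\big[w_{k\ell}(a-v,c)+w_{k\ell}(a+v,c)-2w_{k\ell}(a,c)\big]\,dc,\qquad v=\lambda_k\nabla\psi_\ell\Big(\frac{z-c}{\lambda_k}\Big).$$
The bracket equals $\int_{-1}^1(1-|s|)\,v'\nabla_a^2w_{k\ell}(a-sv,c)\,v\,ds$. Substituting $c=z-\lambda_ku$ shows that the terms with index $k$ add up to $\operatorname{div}^2T_{\lambda_k}H_k(a,z)$.

The series on the left converges uniformly, and its sum is $\operatorname{div}^2H_0(a,z)$ in the sense of distributions. Hence the density of $\nabla V(z)$ changes by $\operatorname{div}^2\tilde H$, and the density of demand changes by $h$. $\square$

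### A.3 Proof of Theorem 2

If (b) holds, Theorem 1 gives $(1-\varepsilon)\mathcal C_f+\varepsilon\,\mathcal C_g\le0$ at $z_0$. Letting $\varepsilon\to0$ gives (a).

Now assume (a). Put $\gamma=\varepsilon/3$, $t=z-z_0$ and $F=(1-\varepsilon)f+\gamma g_1$, so that
$$f_\varepsilon=F+\gamma g_2+\gamma g_3 .$$
We use one subpopulation for each summand.

**Step 1: matching to first order.** Let $\sigma$ be as in (A.1), evaluated at $z_0$. A smooth function with $\nabla^2\varphi\succeq0$ on $K$ agrees on $K$ with a convex function on $\mathbb R^d$, namely the supremum of its tangent planes at points of $K$. By (a), the map
$$\nabla^2\varphi|_K\longmapsto-\int\varphi\,\sigma\,dq$$
is therefore a well-defined positive linear functional. Its domain is a subspace of the continuous symmetric matrix fields on $K$ that contains the identity field.

By the M. Riesz extension theorem, it extends to a positive functional on the whole space. So there is a positive semidefinite matrix measure $\Lambda$ on $K$ with $\sigma=-\operatorname{div}^2\Lambda$.

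Let $\omega_\eta$ be an even mollifier supported in the ball of radius $\eta$, and put
$$A(q)=(\Lambda*\omega_\eta)(q)+\int\!\!\int_0^1(1-s)\,uu'\,\sigma(q-su)\,\omega_\eta(u)\,ds\,du .$$
By Taylor's formula, $\operatorname{div}^2$ of the second term is $\sigma*\omega_\eta-\sigma$. Thus $\operatorname{div}^2A=-\sigma$. The field $A$ is smooth, is supported in the $\eta$-neighborhood $K^\eta$ of $K$, and satisfies $A\succeq-C\eta^2I$.

Take $\eta$ so small that $\gamma\nu g_1(\cdot|z_0)>C\eta^2$ on $K^\eta$. With all densities evaluated at $z_0$, define a symmetric matrix $S(q)$ and a vector $\mu(q)$ by
$$FS=-(1-\varepsilon)A-\gamma\nu g_1I,\qquad F\mu_j=(1-\varepsilon)\Big(\partial_{p_j}f+q_j\partial_yf-\sum_i\partial_iA_{ij}\Big).$$
Outside $K^\eta$, set $S=-\nu I$ and $\mu=0$. Both fields are smooth, and $S$ is negative definite. Using $\operatorname{div}^2A=-\sigma$, $\partial_yg_1=0$ and $\partial_{p_j}g_1=\nu\partial_jg_1$, we obtain
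$$\partial_yF=-\operatorname{div}(F\mu),\qquad \partial_{p_j}F=-\operatorname{div}\big(F(S_{\cdot j}-q_j\mu)\big). \tag{A.4}$$

For $a\in K_2$, let $W=(I,a)'$. The matrix $(W,e)$ is invertible, so we may define $\mathcal H(a)$ by
$$(W,e)'\,\mathcal H(a)\,(W,e)=\begin{pmatrix}-S(a)&-\mu(a)\\-\mu(a)'&c_0\end{pmatrix}.$$
For a large constant $c_0$, $\mathcal H(a)$ is positive definite on $K_2$. Give the convex type
$$V_a=(-a',1)\,t+\tfrac12\,t'\mathcal H(a)\,t$$
the weight $F(a|z_0)\,da$. At $z_0$ this type demands $a$, and by (A.2) it has Slutsky matrix $S(a)$ and income effect $\mu(a)$.

For $z$ near $z_0$, the map from $a$ to demand is $C^1$-close to the identity on $K_2$. It is thus a diffeomorphism, and the subpopulation has a smooth demand density $F_1$. By (2) and (A.4), $F-F_1$ and its first derivatives in $z$ vanish at $z_0$.

**Step 2: matching to order $M$.** Up to additive constants, the types in group 2 are $b't+\nu|t|^2/2$, where $b=a+\nu z_0$. With total mass $\gamma$, their weight is $\rho_0(b)=\gamma\rho(b-\nu z_0)$, which is positive on $\hat K_1$.

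We add to these types polynomials $P_3(t;b),\dots,P_{M+1}(t;b)$. Each $P_k$ is homogeneous of degree $k$ in $t$, with smooth coefficients supported in $\hat K_1$. For small $t$ the types remain convex, and $b\mapsto\nabla V$ is a diffeomorphism. Let $G$ be the resulting smooth demand density, and put
$$h=F+\gamma g_2-F_1-G .$$
For $z$ near $z_0$, $h(\cdot,z)$ has integral zero and support in $K_2$. Its Taylor coefficients at $z_0$ are supported in $K_1$.

Suppose that $P_3,\dots,P_k$ have been chosen so that $h$ has no Taylor terms of degree below $k$. By Step 1, this holds for $k=2$ with no polynomials added. Let $h_k(q,t)$ be the term of degree $k$.

Adding $P_{k+1}$ is a location shift of the gradient by $\nabla_tP_{k+1}$. For a test function $\Phi$, it changes $\int\Phi(\nabla V)\rho_0\,db$ by
$$\int\nabla\Phi(b)'\,\nabla_tP_{k+1}\,\rho_0\,db+O(|t|^{k+1}).$$
So it leaves the lower Taylor terms of the gradient density unchanged, and it changes the term of degree $k$ by $-\mathcal L(\rho_0P_{k+1})$, where
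$$\mathcal L=\sum_i\partial_{b_i}\partial_{t_i}.$$
We must therefore solve $R_\#\mathcal L(\rho_0P_{k+1})=-h_k$.

Apply Lemma 2 to the coefficients of $-h_k$, with $K'=K_1$ and $m=Dk+1$. Every multi-index of order $m$ has an entry of size at least $k+1$. Hence it suffices to solve $\mathcal LQ=\partial_{b_i}^{k+1}H$, where $H$ is homogeneous of degree $k$ in $t$ and supported in $\hat K_1$. A solution is
$$Q=\sum_{j=0}^k(-1)^j\frac{t_i^{j+1}}{(j+1)!}\,\partial_{b_i}^{k-j}\mathcal L^jH .$$
Indeed, $\mathcal L(t_i^{j+1}Y)=(j+1)t_i^j\partial_{b_i}Y+t_i^{j+1}\mathcal LY$ for any $Y$. So the sum for $\mathcal LQ$ telescopes, and its last term vanishes because $\mathcal L^{k+1}H=0$.

The polynomial $Q$ is homogeneous of degree $k+1$ and is supported in $\hat K_1$. Summing these solutions and dividing by $\rho_0$ gives $P_{k+1}$. After the step $k=M$, all Taylor terms of $h$ of degree at most $M$ vanish.

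**Step 3: matching exactly.** Let $\chi$ be smooth, supported in the unit ball, and equal to one on the ball of radius $1/2$. Put $h_r=\chi(t/r)h$. By Step 2, $\|h_r\|_M=O(r)$ as $r\to0$.

For small $r$, Lemma 3 applied to $h_r/\gamma$ gives a reweighting of group 3 with demand density $\gamma g_3+h_r$. On the ball $|t|<r/2$, the three subpopulations together generate
$$F_1+G+\gamma g_3+h=f_\varepsilon .$$
For small $r$ all their types are convex on this ball, and Lemma 1 completes the proof. $\square$

### A.4 Proof of Theorem 3

We begin with a lamination fact. Let $\mathcal O\subset\mathbb R^D$ be open and convex, and let $\xi^*=\sum_i\theta_i\xi_i$ be a finite convex combination of points of $\mathcal O$. Let $B$ be a bounded open set. Then there is a smooth $\psi$ with compact support in $B$ such that

- $\xi^*+\nabla\psi\in\mathcal O$ everywhere;
- $\xi^*+\nabla\psi=\xi_i$ on an open set of measure as close to $\theta_i|B|$ as we wish, for each $i$.

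For two points, take $\psi=\chi(z)\,j^{-1}\zeta\big(j(\xi_1-\xi_2)'z\big)$ with $j$ large. Here $\chi$ is a cutoff with values in $[0,1]$ that equals one on most of $B$. The function $\zeta$ is smooth and periodic, and its derivative lies in $[-\theta_1,\theta_2]$ and equals one of these endpoints on most of each period. Then $\xi^*+\nabla\psi$ stays within $O(1/j)$ of the segment $[\xi_1,\xi_2]$.

For more points, choose $\xi_1\ne\xi^*$ and merge the other points into their mean. Apply the two-point case, and repeat on the open set where the gradient equals that mean.

**Part (i).** Let $F=(1-\varepsilon)f+\gamma g_1$ as before. Choose open sets with $\bar Z\subset Z''\Subset Z'\Subset Z_1$, such that $f$ is smooth near $\bar Z'$. We first approximate $F$ in $C^M$ on $Z''$ by the demand density of a population of types. For this step, normalize $F$ to have mass one.

Fix $q^*\in\operatorname{int}K$. The density $F$ is positive near $q^*$, so the function $\vartheta\mapsto\int e^{\vartheta'(q-q^*)}F\,dq$ is strictly convex and coercive. Its minimizer $\vartheta(z)$ is smooth by the implicit function theorem. Put
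$$\lambda(q,z)=\frac{e^{\vartheta(z)'q}}{\int e^{\vartheta(z)'\tilde q}F(\tilde q|z)\,d\tilde q}.$$
Draw $q$ from $F(\cdot|z)$, and let $s$ be independent of $q$, with a smooth density supported in $[1/2,3/2]$ and mean one. Then $\xi=s\lambda(q,z)(-q,1)$ has a smooth density $\tilde F(\xi|z)$ with $R_\#\tilde F=F$. Its mean is $\xi^*=(-q^*,1)$ for every $z$. The supports lie in an open convex set $\mathcal O$ whose closure is a compact subset of $R^{-1}(\operatorname{int}K_2)$.

Fill $Z'$, up to a set of small measure, with small disjoint cubes. On each cube, approximate the law $\tilde F$ at its center by a finitely supported law with the same mean, and apply the lamination fact. Adding the resulting functions to $\xi^{*\prime}z$ gives a smooth function with gradient in $\mathcal O$.

Refining this construction gives a sequence $V_j$. Let $\mathsf m_j$ be the image of Lebesgue measure on $Z'$ under $z\mapsto(\nabla V_j(z),z)$. Then $\mathsf m_j$ converges weakly to $\tilde F\,d\xi\,dz$.

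Now draw $(a,c)$ from a mollifier $\omega_\eta$ on $\mathbb R^{2D}$, and use the types $V_j(z-c)+a'z$. For small $\eta$ and $z\in Z''$, their demands lie in $K_2$ and their gradient has density $\omega_\eta*\mathsf m_j$. Letting $j\to\infty$ and then $\eta\to0$, this density converges to $\tilde F$ with all derivatives. So the demand density $F_1$ of these types can be made as close to $F$ in $C^M$ as we wish.

Restore the original mass. Let $\chi$ be a fixed cutoff that equals one on $Z$ and is supported in $Z''$. Apply Lemma 3 to $\chi(F-F_1)/\gamma$, and add group 2 unchanged. The resulting population generates $f_\varepsilon$ on $Z$, and all its members satisfy symmetry by (A.2).

**Part (ii).** Exhaust $\Omega$ by increasing compact convex sets $K^{(i)}$, $i\ge1$, with reference families $g^{(i)}$. Work on a fixed compact neighborhood of $\bar Z$. Choose $\varepsilon_i>0$ so small that $\varepsilon_ig^{(i)}\le2^{-i-1}f$ and $\sum_i\varepsilon_ig^{(i)}$ converges with all derivatives. Then
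$$f^\circ=f-\sum_i\varepsilon_ig^{(i)}$$
is smooth and positive on $\Omega$, and its mass $m^\circ$ does not depend on $z$.

Let $\omega$ be a smooth function on $\Omega$ with minimum one that tends to infinity at the boundary. Let $\beta$ be smooth, equal to one on $[0,1]$, equal to zero on $[2,\infty)$, and with negative derivative in between. As $s$ runs over $(1/2,\infty)$, the integral $\int\beta(\omega/s)f^\circ\,dq$ increases from $0$ to $m^\circ$ with positive derivative. So there is a smooth function $s_j(z)$ at which it equals $(1-2^{-j})m^\circ$. Put $s_0=1/2$ and
$$f_j=\big[\beta(\omega/s_j)-\beta(\omega/s_{j-1})\big]f^\circ,\qquad j\ge1.$$

These functions are smooth and nonnegative, have constant mass, and sum to $f^\circ$. Each is supported in some $K^{(i(j))}$, and we may take $i(j)$ strictly increasing. After normalization, part (i) shows that $f_j+\varepsilon_{i(j)}g^{(i(j))}$ is generated by smooth symmetric consumers. The unused families $g^{(i)}$ are generated by such consumers as well. Pooling all these subpopulations gives $f$. $\square$

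### A.5 Proof of Theorem 4

Fix $q^*\in\Omega$, a closed ball $K\subset\Omega$ centered at $q^*$, and $(\bar p,\bar y)\in Z$. Let $J=e_2e_1'-e_1e_2'$, where $e_1,e_2$ are the first two unit vectors of $\mathbb R^d$. Consider the consumers
$$q(z)=a+\theta J(p-\bar p),$$
where $\theta>0$ is small and $a$ has a smooth density concentrated near $q^*$. They generate a family $f$ that satisfies Assumption 1.

Their Slutsky matrix is $\theta J$, which is antisymmetric, so negativity holds. By Theorems 1 and 2, $f_{1/4}$ is rationalizable near every point of $Z$.

Let $p^1,p^2,p^3$ be the vertices of a small clockwise triangle near $\bar p$, in the plane of the first two prices. Indices are read modulo three. Put $q^i=q^*+\theta J(p^i-\bar p)$. Then
$$\Delta:=-\sum_i(q^i)'(p^{i+1}-p^i)>0,$$
because $\Delta$ is $2\theta$ times the area of the triangle. We can therefore choose budgets $z^i=(p^i,y^i)\in Z$, with $y^1=\bar y$, such that
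$$y^{i+1}-y^i=(q^i)'(p^{i+1}-p^i)+\Delta/3\qquad(i=1,2,3).$$

Let $B_i$ be the event $q(z^i)'(p^{i+1}-p^i)<y^{i+1}-y^i$. It says that the bundle chosen at $z^i$ costs strictly less than income at $z^{i+1}$. If $a$ is concentrated closely enough around $q^*$, each $B_i$ has probability one under $f$. Under $f_{1/4}$, each has probability at least $3/4$.

For a rational consumer the three events cannot all occur, since they would give a strict preference cycle. So in any rational population their probabilities sum to at most $2$. Since $9/4>2$, the family $f_{1/4}$ is not rationalizable on $Z$. $\square$
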